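\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{alg}[theo]{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cyw}{\mathcal{Y}_w}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ph}{\varphi}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\BV}{\mathrm{BV}}

\begin{document}

\title{\bf Specification testing in transformation models\\ under minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We test whether the transformation $h$ in the model $h(Y)=g(X)+\varepsilon$ belongs to a
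parametric class. The regression function is $\beta$-H\"older on a $d$-dimensional cube and
the error distribution is unknown. The available $n^{-1/2}$ theory for the minimum distance
test needs $d+5$ derivatives of the joint density of $(X,Y)$. We construct an estimator of
$h$ for which this theory holds whenever $\beta>d/4$, with no smoothness of the covariate
density and only continuity of $h$. Critical values come from a multiplier bootstrap. The
bound $d/4$ is sharp: for every $\beta>0$ and every $d$, the minimax rate for testing and
for estimating $h$ is $\max(n^{-1/2},n^{-4\beta/(4\beta+d)})$, where for $\beta\le d/4$ the
covariate density is taken to be $2\beta$-H\"older.
\end{abstract}

\section{Introduction}

A regression model with additive errors independent of the covariates often fits only after
the response has been transformed. The transformation is usually taken from a parametric
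family, such as those of Box and Cox (1964) or Yeo and Johnson (2000). Linton et al.\ (2008)
estimate its parameter when the regression function is not parametric. Horowitz (1996) and
Chen (2002) estimate an unrestricted transformation at rate $n^{-1/2}$ in linear regression.
Chiappori et al.\ (2015) and Colling and Van Keilegom (2019) reach this rate with
nonparametric regression functions, and Kloodt (2020) allows for heteroscedasticity.

Whether a given family is adequate can be checked by testing independence of residuals and
covariates, see Neumeyer et al.\ (2016) and Hu\v{s}kov\'a et al.\ (2018). Our starting point
is the more direct test of Kloodt, Neumeyer and Van Keilegom (2019), henceforth KNV, which
measures the distance from a nonparametric estimator $\hat h$ to the family. Their main
result, Theorem 3.1, gives the limit law under the null hypothesis and under
$n^{-1/2}$-alternatives. It assumes that $\hat h$ is uniformly asymptotically linear. They
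verify this for the estimator of Colling and Van Keilegom (2019), which integrates a ratio of
estimated partial derivatives of the conditional distribution function. Their assumptions
(B4) and (B9) require a kernel of order at least $d+3$ and a joint density of $(X,Y)$ with at
least $d+5$ derivatives, where $d$ is the number of covariates. A partial derivative of the
regression function must also stay away from zero on an open set. We know of no result with
substantially weaker smoothness requirements, and of no lower bound for the problem.

We determine how much smoothness of the regression function is needed. If it is
$\beta$-H\"older with $\beta>d/4$, then a new estimator is asymptotically linear and the
conclusion of the theorem of KNV holds. The covariate density only has to be bounded above
and below on a cube, the transformation only has to be continuous, and no tuning parameter
depends on $\beta$. For $d\le3$ this covers regression functions that are not differentiable.
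At $\beta=d/4$ the rate $n^{-1/2}$ is still attained. For $\beta<d/4$ no test attains it
uniformly, and the optimal rate is $n^{-4\beta/(4\beta+d)}$. For $\beta\le d/4$ our upper
bound uses $2\beta\le d/2$ derivatives of the covariate density.

The same threshold and rate are known for quadratic functionals such as the error variance,
see Robins et al.\ (2008), Shen et al.\ (2020), Aronow and Lopatto (2026) and Dobriban et
al.\ (2026). We use several ideas from that literature. Our bias corrections are of the type
developed by Kerkyacharian and Picard (1996) and Robins et al.\ (2008), with the double
sample splitting of Newey and Robins (2018) and McClean et al.\ (2024). Our lower bound uses
moment matching as in Wang et al.\ (2008) and Shen et al.\ (2020). Bump functions whose
squares sum to one, and the counting of clusters of design points, are also used by Aronow
and Lopatto (2026). Two further steps are needed here. The first reduces the estimation of
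$h$ to such functionals, although the error distribution is unknown and the regression
function cannot be differentiated. The second finds a change of $h$ that a rough regression
function can imitate to every order, with errors that remain independent of the covariates.
It rests on the familiar fact that a frailty term can mimic a change of baseline hazard, see
Hougaard (1986).

Section \ref{model} introduces the model, the statistic and the idea behind the estimator.
The limit theory and the minimax rates are stated in Section \ref{asympt}, and Section
\ref{boot} provides critical values. The assumptions are listed in Appendix
\ref{assumptions}. The estimator is defined and analysed in Appendix \ref{estimation}, and
the remaining proofs are in Appendix \ref{proofs}.

\section{The model and test statistic}\label{model}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)\in\R^d\times\R$, where
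\begin{equation}\label{modeleq}
S:=h(Y)=g(X)+\varepsilon .
\end{equation}
The error is independent of $X$ and has distribution function $F$ and density $f$. No moments
are required. The transformation $h$ is continuous and strictly increasing, with $h(0)=0$ and
$h(1)=1$. For a parametric class $\{\Lambda_\theta:\theta\in\Theta\}$ we test
$$H_0:\ c_1h+c_2=\Lambda_\theta\quad\text{for some }
\gamma=(c_1,c_2,\theta)\in\Upsilon=C_1\times C_2\times\Theta .$$
Let $w\geq 0$ be a weight function with compact support $\cyw$, and let $I$ be a compact
interval containing $\cyw$ and $[0,1]$. The supremum norm on $I$ is denoted by $\|\cdot\|$.
The statistic of KNV is
\begin{equation}\label{Tn}
T_n=\min_{\gamma\in\Upsilon}\sum_{j=1}^n w(Y_j)\{c_1\hat h(Y_j)+c_2-\Lambda_\theta(Y_j)\}^2 .
\end{equation}
We measure departures from $H_0$ by
$$D_2(h)^2=\min_{\gamma\in\Upsilon}E\big[w(Y)\{c_1h(Y)+c_2-\Lambda_\theta(Y)\}^2\big],\qquad
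D_\infty(h)=\min_{\gamma\in\Upsilon}\sup_{\cyw}|c_1h+c_2-\Lambda_\theta| .$$

Our estimator uses only observations with covariates in a cube, which we take to be
$\cx=[0,1]^d$. Put
$$p(y,x)=P(Y\le y\mid X=x),\qquad m(x)=p(0,x),\qquad \ph_0=F^{-1}.$$
The model says that the link $\ph_0$ makes $p$ additive:
\begin{equation}\label{additive}
\ph_0(p(y,x))=h(y)-g(x)=h(y)+\ph_0(m(x)).
\end{equation}
So $h$ could be read off from averages of $\ph_0(p(y,x))$ over $x$ if $\ph_0$ were known. We
first estimate $\ph_0$ by looking for a link that makes such averages additive, in the spirit
of Breiman and Friedman (1985). Up to a constant, this pilot adds an error of the form
$k(h(y)+\ph_0(m(x)))$ to (\ref{additive}). To remove it, fix a compact interval
$J\subset(0,1)$ of values taken by $m$, and a continuously differentiable function $v\ge0$ on
$\R$ that vanishes outside $J$ but not identically. For every continuously differentiable
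$k$, integration by parts in $u$ gives
\begin{equation}\label{identity}
\int_J v(u)\{k(t+\ph_0(u))-k(\ph_0(u))\}\,d\ph_0(u)
+\int_0^t\!\!\int_J v'(u)\,k(t'+\ph_0(u))\,du\,dt'=0 .
\end{equation}
This is a weak form of the derivative ratio identity behind the estimators of Horowitz (1996)
and Chiappori et al.\ (2015). It involves no derivative in $x$. We combine the averages in
the way prescribed by (\ref{identity}), so that the error of the pilot cancels to first
order. From now on $\hat h$ is the resulting estimator, defined in (\ref{hhat}).

\section{Asymptotic results}\label{asympt}

Let $\cP=\cP(\beta,L)$ be the class of models (\ref{modeleq}) that satisfy
\ref{B1}--\ref{B5} in Appendix \ref{assumptions}, and put
$$\rho_n=\max\big(n^{-1/2},\,n^{-4\beta/(4\beta+d)}\big).$$
Write $M=m(X)$ and $\nu(\cdot)=P(X\in\cx,\,M\in\cdot)$. Let $q$ be the density of Lebesgue
measure on $J$ with respect to $\nu$. By \ref{B4} it exists and is at most $L$. With
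$a_*=\int_Jv\,d\ph_0$ define
\begin{align*}
\eta(t)&=\frac{\ind\{S\le t\}-F(t-g(X))}{f(t-g(X))},\\
\chi(t)&=\frac{\ind\{X\in\cx\}\,q(M)}{a_*}\Big[v(M)\ph_0'(M)\{\eta(t)-\eta(0)\}
+v'(M)\int_0^t\eta(t')\,dt'\Big],\\
\psi(t)&=\chi(t)-t\chi(1).
\end{align*}
These are centred functions of $(X,S)$ that do not involve $h$. An index $i$ indicates
evaluation at $(X_i,S_i)$. Let $\G$ be the centred Gaussian process with the covariance of
$\psi$.

\begin{theo}\label{thm:est}
\begin{enumerate}[label=(\roman*)]
\item For every $\beta>0$,
$\displaystyle\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{P\in\cP}P(\|\hat h-h\|>C\rho_n)=0$.
\item Let $\beta>d/4$. Fix $g$, $F$ and the law of $X$, and let $h$ depend on $n$ in any way
that keeps the model in $\cP$. Then
$$\sup_{y\in I}\Big|\hat h(y)-h(y)-\frac1n\sum_{i=1}^n\psi_i(h(y))\Big|=o_P(n^{-1/2}),$$
and $n^{-1/2}\sum_i\psi_i$ converges weakly to $\G$, which has continuous paths.
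\end{enumerate}
\end{theo}

The proof is in Appendix \ref{estimation}. Now let $h_0$ satisfy $H_0$ with parameter
$\gamma_0=(c_{1,0},c_{2,0},\theta_0)$. Keeping $g$, $F$ and the law of $X$ fixed, consider
$$H_{1,n}:\ h=h_0+n^{-1/2}r+o(n^{-1/2})\quad\text{uniformly on }I,$$
where $r$ is continuous. This includes the null hypothesis, with $r=0$. Let
$\mu(dy)=w(y)P(Y\in dy)$, computed for $h=h_0$. Let $\cR$ be the span of the components of
$R=(h_0,1,-\dot\Lambda_{\theta_0})$, where $\dot\Lambda_\theta$ is the gradient in $\theta$.
The projection onto the orthogonal complement of $\cR$ in $L^2(\mu)$ is denoted by
$\Pi^\perp$.

\begin{theo}\label{thm:limit}
Assume \ref{A1}--\ref{A3}, let $\beta>d/4$, and let the model belong to $\cP$. Under
$H_{1,n}$, $T_n$ converges in distribution to
$$T(r)=c_{1,0}^2\|\Pi^\perp(\G\circ h_0+r)\|_{L^2(\mu)}^2
=c_{1,0}^2\Big(\sum_{k\ge1}\lambda_kW_k^2+W_0+\|\Pi^\perp r\|_{L^2(\mu)}^2\Big).$$
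Here the $\lambda_k$ are the eigenvalues of the covariance operator of
$\Pi^\perp(\G\circ h_0)$, the $W_k$, $k\geq1$, are its standardized principal components,
which are independent standard normal, and
$W_0=2\langle\Pi^\perp(\G\circ h_0),r\rangle_{L^2(\mu)}$. At least one $\lambda_k$ is
positive.
\end{theo}

The limit has the form found by KNV. The eigenvalues are those of our estimator, and we make
no comparison of local power in the smooth case, where both estimators apply.

The next theorem shows that $d/4$ cannot be lowered and gives the optimal rate for all
$\beta$. Let $\cP_0$ consist of the models in $\cP$ that satisfy $H_0$.

\begin{theo}\label{thm:minimax}
Assume \ref{A1} and \ref{A2}. Let $\beta>0$ and $\alpha\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item There is a constant $C$ such that, for large $n$, the test that rejects when
$D_\infty(\hat h)>C\rho_n$ has level at most $\alpha$ on $\cP_0$, and power at least
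$1-\alpha$ against every model in $\cP$ with $D_\infty(h)>2C\rho_n$.
\item Suppose that some $h_0$ satisfies \ref{A3} and maps $\R$ onto $\R$, and let
$L\ge L_0(\beta,d,I,J,h_0)$. There is a constant $c>0$ such that, for large $n$, some
$Q\in\cP$ with $D_2(h)\ge c\rho_n$ satisfies
$$Q(\text{reject})\le\sup_{P\in\cP_0}P(\text{reject})+\alpha$$
for every test based on $n$ observations.
\end{enumerate}
\end{theo}

Since $D_2\le\|w\|^{1/2}D_\infty$, the minimax separation rate is $\rho_n$ for both
distances. In particular, it is $n^{-1/2}$ if and only if $\beta\ge d/4$. Theorems
\ref{thm:limit} and \ref{thm:minimax} are proved in Appendix \ref{proofs}.

\begin{rem}
The models used for (ii) have uniform covariates and Gumbel errors, and the null models all
have transformation $h_0$. Hence the rate in Theorem \ref{thm:est}(i) is optimal too, and
extra smoothness of the covariate density or of the error density does not improve it.
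\end{rem}

\begin{rem}
We do not determine the rate for $\beta\le d/4$ when the covariate density is merely bounded
above and below. For variance estimation with covariate-dependent error laws, Aronow and
Lopatto (2026) show that $\rho_n$ is unattainable for such designs if $1<\beta<d/4$. So an
assumption like \ref{B5} may well be necessary in that range. For $\beta\le d/4$ our
estimator also uses the value of $\beta$.
\end{rem}

\section{A bootstrap version}\label{boot}

Let $\beta>d/4$. The law of $T(0)$ is unknown, but $\psi$ can be estimated from quantities
that are already computed for $\hat h$. This permits a multiplier bootstrap, a device that
Kloodt and Neumeyer (2017) use for other hypotheses in transformation models. Unlike in the
smooth bootstrap of KNV, the transformation is estimated only once.

\begin{alg}\label{alg}
Let $(\hat c_1,\hat c_2,\hat\theta)$ be a minimizer in (\ref{Tn}), and put
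$\hat R=(\hat h,1,-\dot\Lambda_{\hat\theta})$.
\begin{enumerate}[label=(\textbf{\arabic*})]
\item Compute the functions $\hat\psi_i$ in (\ref{psihat}) for the $n'$ observations of the
main subsample $\cD_3$.
\item Draw independent standard normal $\zeta_i$ and put
$\G^*=(n')^{-1/2}\sum_{i\in\cD_3}\zeta_i\hat\psi_i$ and
$$T^*=\hat c_1^2\min_z\frac1n\sum_{j=1}^nw(Y_j)\{\G^*(Y_j)-z^\top\hat R(Y_j)\}^2 .$$
\item Reject $H_0$ if $T_n$ exceeds the conditional $(1-\alpha)$-quantile of $T^*$ given the
data.
\end{enumerate}
\end{alg}

\begin{theo}\label{thm:boot}
Under the assumptions of Theorem \ref{thm:limit}, the rejection probability of Algorithm
\ref{alg} under $H_{1,n}$ converges to $P(T(r)>t_{1-\alpha})$, where $t_{1-\alpha}$ is the
$(1-\alpha)$-quantile of $T(0)$. Under $H_0$ this limit is $\alpha$. Under \ref{A1},
\ref{A2} and any fixed model in $\cP$ with $D_2(h)>0$, the rejection probability converges to
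one.
\end{theo}

The proof is in Appendix \ref{proofs}. Our tuning sequences are chosen for the asymptotic
theory, and we have not studied their finite sample behaviour.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Aronow, P.\,M. and Lopatto, P. (2026). Nearly-minimax variance estimation under rough
random design. arXiv:2607.13170.
\item Box, G.\,E.\,P. and Cox, D.\,R. (1964). An analysis of transformations.
\emph{J. Roy. Statist. Soc. B} 26, 211--252.
\item Breiman, L. and Friedman, J.\,H. (1985). Estimating optimal transformations for
multiple regression and correlation. \emph{J. Amer. Statist. Assoc.} 80, 580--598.
\item Chen, S. (2002). Rank estimation of transformation models. \emph{Econometrica} 70,
1683--1697.
\item Chiappori, P.-A., Komunjer, I. and Kristensen, D. (2015). Nonparametric identification
and estimation of transformation models. \emph{J. Econometrics} 188, 22--39.
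\item Colling, B. and Van Keilegom, I. (2019). Estimation of fully nonparametric
transformation models. \emph{Bernoulli} 25, 3762--3795.
\item Dobriban, E., Mukherjee, R., Robins, J.\,M. and Wang, Z. (2026). Improved variance
estimation in homoskedastic nonparametric random-design regression via a two-scale approach.
arXiv:2609.08783.
\item Horowitz, J.\,L. (1996). Semiparametric estimation of a regression model with an
unknown transformation of the dependent variable. \emph{Econometrica} 64, 103--137.
\item Hougaard, P. (1986). Survival models for heterogeneous populations derived from stable
distributions. \emph{Biometrika} 73, 387--396.
\item Hu\v{s}kov\'a, M., Meintanis, S.\,G., Neumeyer, N. and Pretorius, C. (2018).
Independence tests in semiparametric transformation models.
\emph{South African Statist. J.} 52.
\item Kerkyacharian, G. and Picard, D. (1996). Estimating nonquadratic functionals of a
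density using Haar wavelets. \emph{Ann. Statist.} 24, 485--507.
\item Kloodt, N. (2020). Estimation of the transformation function in fully nonparametric
transformation models with heteroscedasticity. arXiv:2004.01923.
\item Kloodt, N. and Neumeyer, N. (2017). Specification tests in semiparametric
transformation models -- a multiplier bootstrap approach. arXiv:1709.06855.
\item Kloodt, N., Neumeyer, N. and Van Keilegom, I. (2019). Specification testing in
semi-parametric transformation models. arXiv:1907.01223.
\item Linton, O., Sperlich, S. and Van Keilegom, I. (2008). Estimation of a semiparametric
transformation model. \emph{Ann. Statist.} 36, 686--718.
\item McClean, A., Balakrishnan, S., Kennedy, E.\,H. and Wasserman, L. (2024). Double
cross-fit doubly robust estimators: beyond series regression. arXiv:2403.15175.
\item Neumeyer, N., Noh, H. and Van Keilegom, I. (2016). Heteroscedastic semiparametric
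transformation models: estimation and testing for validity. \emph{Statist. Sinica} 26,
925--954.
\item Newey, W.\,K. and Robins, J.\,M. (2018). Cross-fitting and fast remainder rates for
semiparametric estimation. arXiv:1801.09138.
\item Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence
functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2,
335--421.
\item Shen, Y., Gao, C., Witten, D. and Han, F. (2020). Optimal estimation of variance in
nonparametric regression with random design. \emph{Ann. Statist.} 48, 3589--3618.
\item van der Vaart, A.\,W. and Wellner, J.\,A. (1996). \emph{Weak Convergence and Empirical
Processes}. Springer. Cited as VW.
\item Wang, L., Brown, L.\,D., Cai, T.\,T. and Levine, M. (2008). Effect of mean on variance
function estimation in nonparametric regression. \emph{Ann. Statist.} 36, 646--664.
\item Yeo, I.-K. and Johnson, R.\,A. (2000). A new family of power transformations to
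improve normality or symmetry. \emph{Biometrika} 87, 954--959.
\end{list}}

\appendix

\section{Assumptions for the main results}\label{assumptions}

The first group concerns the parametric class.
\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} $C_1\subset(0,\infty)$, $C_2\subset\R$ and $\Theta\subset\R^{d_\Theta}$ are
compact. The weight $w$ is continuous and not identically zero.
\item\label{A2} $\Lambda_\theta(y)$ and $\dot\Lambda_\theta(y)$ are continuous on
$I\times\Theta$.
\item\label{A3} $h_0$ satisfies $H_0$ with $\gamma_0$ in the interior of $\Upsilon$. No other
$\gamma\in\Upsilon$ gives $c_1h_0+c_2=\Lambda_\theta$ on $\cyw$. The components of $R$ are
linearly independent on $\cyw$.
\end{enumerate}
Assumption \ref{A3} corresponds to (A6) and (A7) of KNV. The second group defines $\cP$. The
norm $\|\cdot\|_{C^\beta}$ bounds the derivatives up to order $\lceil\beta\rceil-1$ and the
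H\"older constants, with exponent $\beta+1-\lceil\beta\rceil$, of those of highest order. Put
$s=d+6$.
\begin{enumerate}[label=(\textbf{B\arabic*})]
\item\label{B1} On $\cx$ the law of $X$ has a density $f_X$ with $1/L\le f_X\le L$.
\item\label{B2} $\|g\|_{C^\beta(\cx)}\le L$.
\item\label{B3} $\|h\|\le L$. On the $1/L$-neighbourhood of $h(I)-g(\cx)$, the function $F$
has $s$ continuous derivatives bounded by $L$, and $f\ge1/L$.
\item\label{B4} $\nu(A)\ge|A|/L$ for all Borel sets $A\subset J$, where $|A|$ is Lebesgue
measure.
\item\label{B5} If $\beta\le d/4$, then $\|f_X\|_{C^{2\beta}(\cx)}\le L$.
\end{enumerate}
In \ref{B3} the error density has $d+5$ derivatives, which is the least number that KNV
require of the joint density. Assumption \ref{B4} replaces their condition on a partial
derivative of $g$. If $\beta\ge1$, it holds for some $L$ whenever $J$ lies in the interior of
$m(\cx)$, so it only requires that $g$ is not constant. Indeed, $m$ then runs through $J$ on
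each member of a tube of parallel segments, and we can integrate the following fact over the
tube:
\begin{equation}\label{lip}
\text{if $\phi$ is $C$-Lipschitz on a segment and its range contains $A$, then }
|\phi^{-1}(A)|\ge|A|/C.
\end{equation}

\section{Nonparametric transformation estimation}\label{estimation}

For $\ph$ on $[0,1]$, let $\|\ph\|_k$ be the largest supremum norm of
$\ph,\ph',\dots,\ph^{(k)}$. For a function on $I$, let $\|\cdot\|_\BV$ be the sum of its
supremum norm and its total variation. This norm is submultiplicative. Constants depend only
on $\beta,d,L,I,J,v$, and order symbols are uniform over $\cP$ unless a model has been fixed.
By \ref{B3}, $p$ stays away from $0$ and $1$ on $I\times\cx$, and $F^{-1}$ can be extended
from a neighbourhood of the range of $p$ to a function $\ph_0$ on $[0,1]$ with
$\|\ph_0\|_s\le C$.

\subsection*{Definition of the estimator}

We distinguish Case I, $\beta>d/4$, from Case II, $\beta\le d/4$. In Case I we may assume
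$\beta\le\lfloor d/4\rfloor+1$, since the H\"older classes are nested. In both cases
$\|p(y,\cdot)\|_{C^\beta}\le C$ for $y\in I$. Split the sample into parts
$\cD_0,\cD_1,\cD_2$ of size $N$ and a part $\cD_3$ of size $n'=n-3N$. We use partitions of
$\cx$ into dyadic cubes. A prescribed volume $\ell^d$ is rounded down to the nearest
available one. Piecewise polynomials have degree at most $\lfloor d/4\rfloor$ unless stated
otherwise. Set
\begin{align*}
\text{I:}\quad&N=\lfloor n/\log n\rfloor,\quad \ell_0^d=n^{-2/3}\log^3n,\quad
\ell_1^d=n^{-1}\log^5n,\quad \delta=n^{-1/6}(\log n)^{-1/2};\\
\text{II:}\quad&N=\lfloor n/4\rfloor,\quad \ell_0^d=\Big(\frac{\log n}n\Big)^{\frac d{2\beta+d}},
\quad \ell_2^d=(n\rho_n)^{-2},\quad \ell_3^d=n^{-3/2}\rho_n^{-1},\quad \delta=\ell_0^\beta .
\end{align*}
In Case II we have $\ell_2^d\le\ell_3^d\le1/n$. In both cases put
$$b_1=\rho_n^{1/(s+1)},\qquad b_2=b_1^2/\log n,\qquad \kappa=b_1^s\sqrt{\log n}.$$
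Since $s+1=d+7\ge8$, these choices give
\begin{equation}\label{rates}
\delta+n^{-\min(\beta,1)/d}=o(b_2),\qquad \kappa^{1-1/s}=o(b_2),\qquad
b_2\kappa^{1-1/s}=o(\rho_n).
\end{equation}

\emph{Step 1: corrected values of $\ph(p)$.} Write $B_i(y)=\ind\{Y_i\le y\}$. Let
$\tilde p(y,\cdot)$ be the least squares fit of the $B_i(y)$, $i\in\cD_0$, by piecewise
polynomials on cubes of side $\ell_0$. Put $\tilde p_i=\tilde p(\cdot,X_i)$,
$p_i=p(\cdot,X_i)$ and $e_i=B_i-\tilde p_i$. Below, $i\in\cD_3$ and the functions $U$ are
evaluated at $x=X_i$.

In Case I, let $\hat p_1,\hat p_2$ be the analogous fits from $\cD_1,\cD_2$ on cubes of side
$\ell_1$, and put
$$U_k=\hat p_k-\tilde p,\qquad Q_i=e_i(U_1+U_2)-U_1U_2,\qquad Q_i'=0 .$$
In Case II, let $\tilde f$ be the projection estimator of $f_X$ from $\cD_0$ that uses
piecewise polynomials of degree $\lfloor d/2\rfloor$ on cubes of side
$(\log n/n)^{1/(4\beta+d)}$. Let $K_\ell$ be the kernel of the orthogonal projection
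$\Pi_\ell$ in $L^2(\cx,dx)$ onto piecewise polynomials on cubes of side $\ell$. Put
$$U_{k,\ell}(y,x)=\frac1N\sum_{l\in\cD_k,\,X_l\in\cx}\frac{K_\ell(x,X_l)e_l(y)}{\tilde f(X_l)},
\qquad Q_i=e_iU_{1,\ell_2},\qquad Q_i'=e_iU_{1,\ell_3}U_{2,\ell_3}.$$
In both cases define
$$\xi_i^\ph=\ph(\tilde p_i)+\ph'(\tilde p_i)e_i+\tfrac12\ph''(\tilde p_i)Q_i
+\tfrac16\ph'''(\tilde p_i)Q_i' .$$

\emph{Step 2: averages.} For $b\in\{b_1,b_2\}$, cut $J$ into $\lceil|J|/b\rceil$ equal
intervals $J_j$. Let $A_j$ be the union of the cubes of volume $1/n$ at whose centre
$\tilde p(0,\cdot)$ lies in $J_j$. Let $\cD_{3,j}$ be the set of $i\in\cD_3$ with
$X_i\in A_j$, and let $n_j$ be its size. Put
$$\hat H_j^\ph(y)=\frac1{n_j}\sum_{i\in\cD_{3,j}}\xi_i^\ph(y),\qquad
H_j^\ph(y)=\frac1{P_X(A_j)}\int_{A_j}\ph(p(y,x))\,dP_X(x).$$

\emph{Step 3: pilots.} With $b=b_1$, consider the convex criterion
$$\hat\Psi(\ph)=\max_j\|\hat H_j^\ph-\hat H_j^\ph(0)-\hat H_1^\ph+\hat H_1^\ph(0)\|
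+|\hat H_1^\ph(1)-\hat H_1^\ph(0)-1| .$$
Let $\tilde\ph$ minimize $\hat\Psi(\ph)+\kappa\|\ph\|_s$ up to an error $\kappa$. For a
measurable choice, take the first such element in a list of the polynomials with rational
coefficients. Let $\bar h$ be the running supremum of $\hat H_1^{\tilde\ph}$ on $I$, and put
$\tilde h=(\bar h-\bar h(0))/(\bar h(1)-\bar h(0))$.

\emph{Step 4: correction.} With $b=b_2$, put $\hat a_j=\int_{J_j}v\,d\tilde\ph$,
$a_j'=\int_{J_j}v'\,du$, $\hat a=\sum_j\hat a_j$ and
$$\hat G(y)=\sum_j\hat a_j\{\hat H_j^{\tilde\ph}(y)-\hat H_j^{\tilde\ph}(0)\}
+\int_0^y\sum_ja_j'\hat H_j^{\tilde\ph}\,d\tilde h ,$$
where $\int_0^y$ is taken over $(0,y]$, or with a minus sign over $(y,0]$. The estimator is
\begin{equation}\label{hhat}
\hat h=\tilde h+\frac{\hat G-\hat G(1)\tilde h}{\hat a}.
\end{equation}
If any of these quantities is undefined, put $\hat h(y)=y$. For the bootstrap, let
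$\hat\eta_i=\tilde\ph'(\tilde p_i)e_i$ and, for $i\in\cD_{3,j}$,
\begin{equation}\label{psihat}
\hat\chi_i(y)=\frac{n'}{\hat an_j}\Big[\hat a_j\{\hat\eta_i(y)-\hat\eta_i(0)\}
+a_j'\int_0^y\hat\eta_i\,d\tilde h\Big],\qquad
\hat\psi_i=\hat\chi_i-\hat\chi_i(1)\tilde h .
\end{equation}
For all other $i\in\cD_3$ put $\hat\psi_i=0$.

\subsection*{Auxiliary results}

\begin{lemma}\label{lem:max}
For independent right-continuous random functions $\xi_i$ on a compact interval,
$$E\Big\|\sum_i(\xi_i-E\xi_i)\Big\|^2\le C\Big(\sum_iE\|\xi_i\|^2\Big)^{1/2}
\Big(\sum_iE\|\xi_i\|_\BV^2\Big)^{1/2}\le C\sum_iE\|\xi_i\|_\BV^2 .$$
\end{lemma}

\begin{proof}
Symmetrize with random signs and condition on the $\xi_i$. Put $\sigma^2=\sum\|\xi_i\|^2$ and
$V^2=\sum\|\xi_i\|_\BV^2$. The symmetrized sum is sub-Gaussian for the semimetric whose
square is
$$\sum_i\{\xi_i(y)-\xi_i(y')\}^2\le\sum_i\|\xi_i\|_\BV\,|d\xi_i|((y,y']),\qquad y<y'.$$
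The right side is a measure of total mass at most $V^2$. So the covering numbers at radius
$\epsilon$ are at most $1+V^2/\epsilon^2$, and the diameter is at most $2\sigma$. Dudley's
entropy bound (VW, Corollary 2.2.5) shows that the supremum has $L^2$-norm at most
$C\sigma\sqrt{1+\log(V/\sigma)}\le C\sqrt{\sigma V}$. Now square and apply the Cauchy--Schwarz
inequality.
\end{proof}

Fix $b\in\{b_1,b_2\}$. Let $\cA$ be generated by $\cD_0$, by the sets $\cD_{3,j}$ and, in
Case I, by the covariates in $\cD_1\cup\cD_2$. Put $\Delta=p-\tilde p$. The following
properties hold on an event in $\cA$ whose probability tends to one, and we work on this
event.
\begin{enumerate}[label=(\alph*)]
\item Each least squares fit on cubes of side $\ell$ has the form $\sum_l\omega_l(x)B_l(y)$.
Here $|\omega_l(x)|\le C/(N\ell^d)$, the weight vanishes unless $X_l$ is in the cube of $x$,
and each cube contains at most $CN\ell^d$ of the $X_l$. In particular, the fit is bounded in
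$\|\cdot\|_\BV$ and its conditional bias is $O(\ell^\beta)$.
\item $\sup_x\|\Delta(\cdot,x)\|\le C\delta$. In Case II also $\sup|\tilde f-f_X|\le C\delta_f$,
where $\delta_f=(\log n/n)^{2\beta/(4\beta+d)}$.
\item For some $\epsilon_n=o(b_2)$, every $x\in A_j$ has $m(x)$ within $\epsilon_n$ of $J_j$.
Also $A_j$ contains $m^{-1}(J_j^-)$, where $J_j^-$ is $J_j$ shortened by $\epsilon_n$ at both
ends. Moreover $P_X(A_j)\ge b/C$ and $\max_j|n_j/(n'P_X(A_j))-1|=o(1)$.
\end{enumerate}
Property (a) follows from Bernstein's inequality for the entries of the local Gram matrices,
because $N\ell^d/\log n\to\infty$. For (b), condition on the covariates and apply Lemma
\ref{lem:max} and the bounded difference inequality to each coefficient of the fit on each
rescaled cube. A union bound shows that the stochastic error is
$O(\{\log n/(N\ell_0^d)\}^{1/2})=O(\delta)$. The bound for $\tilde f$ follows likewise from
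Bernstein's inequality and \ref{B5}. Property (c) follows from (b), (\ref{rates}), \ref{B4}
and Bernstein's inequality.

\begin{lemma}\label{lem:avg}
Let $a_j$ be real numbers and put $\sigma_a^2=b^{-1}\sum_ja_j^2$ and
$Z^\ph=\sum_ja_j(\hat H_j^\ph-H_j^\ph)$. Then
$$E\Big[\sup_{\|\ph\|_s\le1}\|Z^\ph\|^2\,\Big|\,\cA\Big]\le C\rho_n^2\sigma_a^2 .$$
In Case I the bound improves to $o(1/n)\sigma_a^2$ if $Z^\ph$ is replaced by
$Z^\ph-Z_{\rm lin}^\ph$, where
$$Z_{\rm lin}^\ph=\sum_j\frac{a_j}{n_j}\sum_{i\in\cD_{3,j}}\ph'(p_i)(B_i-p_i).$$
\end{lemma}

\begin{proof}
Both expressions are linear in $\ph$. By Taylor's formula, $\ph$ is a polynomial of degree
less than $s$ plus $\int_0^1\ph^{(s)}(u)(\cdot-u)_+^{s-1}du/(s-1)!$. By Minkowski's
inequality it therefore suffices to prove the bounds for a fixed $\ph$, uniformly over
$\|\ph\|_{d+3}\le1$. All expectations are conditional on $\cA$. Put
$W=\sum_ja_j\ind_{A_j}/P_X(A_j)$. By (c),
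$$\Big(\int|W|\,dP_X\Big)^2\le\int W^2dP_X\le C\sigma_a^2,\qquad
\sum_j\frac{a_j^2}{n_j}\le\frac{C\sigma_a^2}n .$$
Given $\cA$, $\cD_1$ and $\cD_2$, the observations in $\cD_3$ are independent, and those in
$\cD_{3,j}$ have covariate law $P_X(\cdot\mid A_j)$. We average over $\cD_3$, $\cD_1$ and
$\cD_2$ in turn, and bound each fluctuation by Lemma \ref{lem:max}.

\emph{Case I.} The lemma gives $E\|Z_{\rm lin}^\ph\|^2\le C\sigma_a^2/n$, so only the second
claim needs proof. Put $\bar p_k=E\hat p_k$. By (a) and Lemma \ref{lem:max}, for every $x$,
\begin{equation}\label{phat}
\|(\bar p_k-p)(\cdot,x)\|\le C\ell_1^\beta,\qquad
E\|(\hat p_k-p)(\cdot,x)\|^2\le C\log^{-4}n .
\end{equation}
For $i\in\cD_{3,j}$, the function $\xi_i^\ph-\ph'(p_i)(B_i-p_i)-H_j^\ph$ is bounded in
$\|\cdot\|_\BV$. Its supremum norm is at most $C(\delta+b+\|U_1\|+\|U_2\|)$, which tends to
zero in mean square. So the fluctuation of $Z^\ph-Z_{\rm lin}^\ph$ due to $\cD_3$ has mean
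square $o(1/n)\sigma_a^2$.

Given $X_i$, $\cD_1$ and $\cD_2$, the mean of $e_i$ is $\Delta$ and that of $Q_i$ is
$\Delta^2-(\hat p_1-p)(\hat p_2-p)$. By Taylor's formula, the mean of
$Z^\ph-Z_{\rm lin}^\ph$ over $\cD_3$ is therefore
$$O(\delta^3\sigma_a)-\frac12\int W\ph''(\tilde p)(\hat p_1-p)(\hat p_2-p)\,dP_X ,$$
and $\delta^3=o(n^{-1/2})$. Write the product in the integral as
$$(\hat p_1-\bar p_1)(\hat p_2-p)+(\bar p_1-p)(\hat p_2-\bar p_2)+(\bar p_1-p)(\bar p_2-p).$$
The last term contributes $O(\ell_1^{2\beta}\sigma_a)=o(n^{-1/2})\sigma_a$, because
$\beta>d/4$. The first contributes $\sum_{l\in\cD_1}(B_l-p_l)\Gamma_l$, where
$\Gamma_l=\int W\ph''(\tilde p)\,\omega_l\,(\hat p_2-p)\,dP_X$. Given $\cD_2$, these summands
are independent and centred. By (a), (\ref{phat}) and the Cauchy--Schwarz inequality on each
cube,
$$\sum_l\|\Gamma_l\|_\BV^2\le\frac{C\sigma_a^2}N,\qquad
\sum_lE\|\Gamma_l\|^2\le\frac{C\sigma_a^2}{N\log^4n}.$$
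So this contribution has mean square at most $C\sigma_a^2/(N\log^2n)=o(1/n)\sigma_a^2$. The
second term is treated in the same way, with the roles of $\cD_1$ and $\cD_2$ exchanged.

\emph{Case II.} Let $\pi_{k,\ell}(x)$ be the number of covariates of $\cD_k$ in the cube of
side $\ell$ containing $x$, divided by $N\ell^d$. Then
$\|U_{k,\ell}(\cdot,x)\|_\BV\le C\pi_{k,\ell}(x)$ and $E\pi_{k,\ell}(x)^2\le C/(n\ell^d)$
for $\ell\in\{\ell_2,\ell_3\}$. Hence the fluctuation due to $\cD_3$ has mean square at most
$$\frac{C\sigma_a^2}n\Big(1+\frac1{n\ell_2^d}+\frac1{(n\ell_3^d)^2}\Big)\le C\rho_n^2\sigma_a^2 .$$
The mean of $Z^\ph$ over $\cD_3$ is
\begin{equation}\label{meanII}
\int W\Big[\ph(\tilde p)+\ph'(\tilde p)\Delta+\tfrac12\ph''(\tilde p)\Delta U_{1,\ell_2}
+\tfrac16\ph'''(\tilde p)\Delta U_{1,\ell_3}U_{2,\ell_3}-\ph(p)\Big]dP_X .
\end{equation}
The function $W$ is constant on cubes of side $\ell_3$, and so on those of side $\ell_2$.
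Given $\cD_2$, the random part of (\ref{meanII}) is thus a sum over $l\in\cD_1$ of
independent terms with $\BV$-norm at most $CN^{-1}|W(X_l)|\{1+\pi_{2,\ell_3}(X_l)\}$. Its
fluctuation has mean square at most
$C\sigma_a^2n^{-1}\{1+1/(n\ell_3^d)\}\le C\rho_n^2\sigma_a^2$. After averaging over $\cD_1$,
the random part is a sum over $l\in\cD_2$ of independent terms with $\BV$-norm at most
$C|W(X_l)|/N$. This adds $C\sigma_a^2/n$.

It remains to bound (\ref{meanII}) with each $U_{k,\ell}$ replaced by its mean
$\Pi_\ell(\Delta f_X/\tilde f)=\Pi_\ell\Delta+O(\delta\delta_f)$. Put
$\Delta_i=\Delta-\Pi_{\ell_i}\Delta$ for $i=2,3$. Up to
$O(\delta^4+\delta^2\delta_f)\sigma_a=o(\rho_n)\sigma_a$, the result is
\begin{equation}\label{biasII}
\int Wf_X\Big[-\tfrac12\ph''(\tilde p)\Delta\Delta_2-\tfrac13\ph'''(\tilde p)\Delta^2\Delta_3
+\tfrac16\ph'''(\tilde p)\Delta\Delta_3^2\Big]dx .
\end{equation}
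Fix $y$ and a cube of side $\ell_0$. Let $|\cdot|_*$ be the $C^\beta$-norm after this cube has
been rescaled to unit size. Then $|\phi\phi'|_*\le C|\phi|_*|\phi'|_*$ for any two functions,
and $|\phi-\Pi_\ell\phi|\le C(\ell/\ell_0)^\beta|\phi|_*$. On the cube $\tilde p$ is a bounded
polynomial, and $\lceil\beta\rceil\le d$. So $\ph''(\tilde p)$, $\ph'''(\tilde p)$ and $f_X$
are bounded in $|\cdot|_*$. Also $|\Delta|_*\le C\delta$: subtracting a Taylor polynomial from
$p$ leaves a function of norm $O(\ell_0^\beta)$, and this polynomial differs from $\tilde p$
by a polynomial of size $O(\delta)$. Since $\delta=\ell_0^\beta$, we get
$|\Delta_i|\le C\ell_i^\beta$.

On each cube of side $\ell_i$, $W$ is constant and $\Delta_i$ is orthogonal to polynomials. In
the first two terms of (\ref{biasII}) we may therefore subtract from
$f_X\ph''(\tilde p)\Delta$ and $f_X\ph'''(\tilde p)\Delta^2$ their projections. The
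remainders are $O(\ell_2^\beta)$ and $O(\delta\ell_3^\beta)$, respectively. Hence
(\ref{biasII}) is $O(\ell_2^{2\beta}+\delta\ell_3^{2\beta})\sigma_a$. Finally
$\ell_2^{2\beta}\le\rho_n$, and with $t=\beta/d$,
$$\delta\ell_3^{2\beta}/\rho_n\le(\log n)\,n^{-2t^2(3+4t)/\{(1+2t)(1+4t)\}}\to0 .\qedhere$$
\end{proof}

Applying the lemma to one index $j$ at a time and summing over $j$ gives
\begin{equation}\label{maxj}
\max_j\sup_{\|\ph\|_s\le1}\|\hat H_j^\ph-H_j^\ph\|=O_P(\rho_n/b).
\end{equation}
Let $E=h(I)+\ph_0(J)$ and let $E^+$ be the $b_1$-neighbourhood of this interval. By (c), for
large $n$ it contains $h(y)-g(x)$ for all $y\in I$ and $x\in\bigcup_jA_j$.

\begin{lemma}\label{lem:pilot}
With probability tending to one, $\|\tilde\ph\|_s\le C$ and $\|\tilde h-h\|\le C\kappa$, and
for some $c\in\R$ the function $k(t)=\tilde\ph(F(t))-t-c$ satisfies
$$\sup_{E^+}|k^{(i)}|\le C\kappa^{1-i/s},\qquad i=0,\dots,s .$$
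\end{lemma}

\begin{proof}
Let $\Psi$ be defined like $\hat\Psi$, with $H_j^\ph$ in place of $\hat H_j^\ph$. By
(\ref{additive}), $\Psi(\ph_0)=0$. Since $\rho_n/b_1=o(\kappa)$, (\ref{maxj}) shows that
$|\hat\Psi(\ph)-\Psi(\ph)|\le\kappa\|\ph\|_s$ for all $\ph$, with probability tending to one.
Comparison with $\ph_0$ gives $\hat\Psi(\tilde\ph)+\kappa\|\tilde\ph\|_s\le C\kappa$. Hence
$\|\tilde\ph\|_s\le C$ and $\Psi(\tilde\ph)\le C\kappa$.

Fix $t_0\in\ph_0(J_1)$ and choose $c$ so that $k(t_0)=0$. Let $k_j(t)$ and $\bar g_j$ be the
means of $k(t-g(X))$ and $g(X)$ under $P_X(\cdot\mid A_j)$. For either value of $b$, and for
$u\in J_j$ and $t\in h(I)$,
\begin{equation}\label{Hdec}
H_j^{\tilde\ph}=h+c-\bar g_j+k_j\circ h,\qquad
|k_j(t)-k(t+\ph_0(u))|\le Cb\sup_{E^+}|k'| .
\end{equation}
Put $\epsilon=\kappa+b_1\sup_{E^+}|k'|$. The bound on $\Psi(\tilde\ph)$ now implies, for all
$t\in h(I)$ and $u\in J$,
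\begin{equation}\label{cauchy}
k(t+\ph_0(u))-k(\ph_0(u))=k(t+t_0)+O(\epsilon),\qquad k(1+t_0)=O(\epsilon).
\end{equation}
Insert the first relation into both integrals of (\ref{identity}). As $\int v'=0$, we obtain
$$a_*k(t+t_0)=-t\int_Jv'(u)k(\ph_0(u))\,du+O(\epsilon).$$
Taking $t=1$ shows that this integral is $O(\epsilon)$. So $k(t+t_0)=O(\epsilon)$, and the
left side of the first relation in (\ref{cauchy}) is $O(\epsilon)$ too. Since
$h(I)\supset[0,1]$, a bounded number of such increments connects $t_0$ to any point of $E$.
Thus $\sup_E|k|\le C\epsilon$.

Put $\vartheta=\max(\kappa,\sup_E|k|)^{1/s}$, so that $\vartheta\ge\kappa^{1/s}\ge b_1$. The
derivatives of $k$ up to order $s$ are bounded on $E^+$, and $E$ has length at least one. The
Landau--Kolmogorov interpolation inequality gives $|k^{(i)}|\le C\vartheta^{s-i}$ on $E$, and
Taylor's formula extends this to $E^+$. Therefore
$\vartheta^s\le C\epsilon\le C(\kappa+\kappa^{1/s}\vartheta^{s-1})$, which forces
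$\vartheta\le C\kappa^{1/s}$.

By (\ref{maxj}) and (\ref{Hdec}), $\hat H_1^{\tilde\ph}$ is within $C\kappa$ of $h$ plus a
constant. So is its running supremum, since $h$ is increasing. This gives the bound for
$\tilde h$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:est}}

Take $b=b_2$ and work on the event of Lemma \ref{lem:pilot}. Let $G$ be defined like
$\hat G$, with $H_j^{\tilde\ph}$ in place of $\hat H_j^{\tilde\ph}$. By (\ref{Hdec}) and
$\sum_ja_j'=0$,
$$G=\hat ah-\tilde h\sum_ja_j'\bar g_j+G_k,\qquad
G_k(y)=\sum_j\hat a_j\{k_j(h(y))-k_j(0)\}+\int_0^y\sum_ja_j'\,k_j\circ h\,d\tilde h .$$
We make three replacements in $G_k$, using Lemma \ref{lem:pilot} each time.
\begin{itemize}
\item Write $\hat a_j$ and $a_j'$ as integrals over $u\in J_j$, and replace $k_j(t)$ by
$k(t+\ph_0(u))$. The error is $O(b_2\kappa^{1-1/s})$.
\item Replace $d\tilde\ph$ by $d\ph_0$. Since $\tilde\ph'-\ph_0'=k'(\ph_0)\ph_0'$, the error
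is $O(\kappa^{2-1/s})$.
\item Replace $d\tilde h$ by $dh$. The integrand has $\BV$-norm $O(\kappa^{1-1/s})$, so
integration by parts bounds the error by $O(\kappa^{2-1/s})$.
\end{itemize}
What remains is the left side of (\ref{identity}) at $t=h(y)$, which is zero. By
(\ref{rates}), $\|G_k\|=o(\rho_n)$. Since $h(1)=\tilde h(1)=1$, (\ref{hhat}) becomes
\begin{equation}\label{decomp}
\hat h-h=\frac{(\hat G-G)-(\hat G-G)(1)\,\tilde h}{\hat a}+o(\rho_n),
\end{equation}
where $\hat a=a_*+o(1)$ and $a_*\ge1/C$.

Put $a_j=\int_{J_j}v\,d\ph_0$. Then $\sum_j|\hat a_j-a_j|\le C\kappa^{1-1/s}=o(b_2)$. By
(\ref{maxj}), replacing $\hat a_j$ by $a_j$ in $\hat G-G$ costs $o_P(\rho_n)$. The numbers
$a_j$ and $a_j'$ are deterministic and $O(b_2)$, and $\tilde h$ is monotone and bounded. So
Lemma \ref{lem:avg} gives $\|\hat G-G\|=O_P(\rho_n)$. This proves (i).

For (ii), let $K$ be the closure of the union over $n$ of the intervals $h(I)$. On $K$ the
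paths of $\psi$ and of $\ind\{X\in\cx\}v'(M)q(M)\eta$ have uniformly bounded $\BV$-norm. Each
is thus a difference of two bounded nondecreasing processes, and such processes satisfy the
central limit theorem in $\ell^\infty(K)$ (VW, Example 2.11.16). The increments over $[t,t']$
have variance $O(t'-t)$, so the limits have continuous paths.

Let $\hat W$ and $\hat W'$ equal $n'a_j/n_j$ and $n'a_j'/n_j$ on $A_j$, and zero elsewhere.
They are bounded by (c). Put $\tilde\eta_i=\tilde\ph'(p_i)(B_i-p_i)$. The second part of Lemma
\ref{lem:avg} shows that, uniformly in $y$ and up to $o_P(n^{-1/2})$,
\begin{equation}\label{lin}
(\hat G-G)(y)=\frac1{n'}\sum_{i\in\cD_3}\hat W(X_i)\{\tilde\eta_i(y)-\tilde\eta_i(0)\}
+\int_0^y\frac1{n'}\sum_{i\in\cD_3}\hat W'(X_i)\tilde\eta_i\,d\tilde h .
\end{equation}
We replace the estimated quantities one at a time.

First, $\phi=\tilde\ph'-\ph_0'$ and $\phi'$ tend to zero uniformly on $[u_-,u_+]=F(E^+)$, by
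Lemma \ref{lem:pilot}. Write
$\phi(p_i)=\phi(u_-)+\int_{u_-}^{u_+}\phi'(u)\ind\{p_i\ge u\}\,du$. Given $\cD_0$ and all
covariates, Lemma \ref{lem:max} yields
$$E\Big\|\sum_{i\in\cD_3}\hat W(X_i)\ind\{p_i\ge u\}(B_i-p_i)\Big\|\le C\sqrt n$$
for every $u$, and likewise for $\hat W'$. So $\tilde\eta_i$ may be replaced by
$\ph_0'(p_i)(B_i-p_i)=\eta_i\circ h$.

Second, put $q_n=\sum_j|J_j|\ind_{A_j}/P_X(A_j)$, which is bounded. By (c),
$\int q_n\,\phi(m)\,dP_X\to\int_J\phi\,du=\int\phi q\,d\nu$ for continuous $\phi$. By
approximation this holds for all $\phi\in L^2(\nu)$, including $\phi=q$. By (c) and the
Cauchy--Schwarz inequality,
$$\int q_n^2\,dP_X\le(1+o(1))\sum_j\frac{|J_j^-|^2}{\nu(J_j^-)}\le(1+o(1))\int q^2d\nu .$$
Hence $\int_\cx\{q_n-q(m)\}^2dP_X\to0$. Together with (c) and Markov's inequality, this shows
that $\hat W$ and $\hat W'$ converge to $\ind_\cx(v\ph_0'q)(m)$ and $\ind_\cx(v'q)(m)$ in
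empirical mean square over $\cD_3$. By Lemma \ref{lem:max}, applied conditionally as before,
the weights in (\ref{lin}) may be replaced by these limits.

Third, $\sqrt n$ times the integrand in (\ref{lin}) is now a process in $t=h(y)$ that
converges weakly to a continuous limit. With probability arbitrarily close to one it is
therefore arbitrarily close, uniformly in $t$, to a function from a fixed Lipschitz ball. The
variation of $\tilde h-h$ is bounded and $\|\tilde h-h\|\to0$. Integration by parts shows that
$d\tilde h$ may be replaced by $dh$.

We have shown that $\hat G-G=(a_*/n')\sum_{i\in\cD_3}\chi_i\circ h+o_P(n^{-1/2})$. By Lemma
\ref{lem:max}, adding the $3N=o(n)$ omitted observations changes this by $o_P(n^{-1/2})$.
Inserting the result into (\ref{decomp}) proves (ii). \hfill$\Box$

\section{Proofs of the main results}\label{proofs}

The following deterministic lemma is used for the limit theorem and for the lower bound.

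\begin{lemma}\label{lem:delta}
Assume \ref{A1}--\ref{A3}. Let finite measures $\mu_n$ on $\cyw$ converge weakly to a measure
$\mu$ with support $\cyw$. Let $t_n\downarrow0$, and let measurable functions $\phi_n$
converge uniformly to a continuous function $\phi$. Then
$$t_n^{-2}\min_{\gamma\in\Upsilon}\int\{c_1(h_0+t_n\phi_n)+c_2-\Lambda_\theta\}^2d\mu_n
\to c_{1,0}^2\|\Pi^\perp\phi\|_{L^2(\mu)}^2,$$
and the minimizers $\gamma_n$ converge to $\gamma_0$.
\end{lemma}

\begin{proof}
The integral converges uniformly in $\gamma$ to a continuous function that vanishes only at
$\gamma_0$. So $\gamma_n\to\gamma_0$. As $\gamma\to\gamma_0$, uniformly on $\cyw$,
$$c_1(h_0+t_n\phi_n)+c_2-\Lambda_\theta=(\gamma-\gamma_0)^\top R+t_nc_{1,0}\phi
+o(t_n+|\gamma-\gamma_0|).$$
The matrices $\int RR^\top d\mu_n$ have a positive definite limit, and the integral at
$\gamma_0$ is $O(t_n^2)$. Hence $\gamma_n-\gamma_0=O(t_n)$. For $\gamma=\gamma_0+t_nz$, the
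rescaled integral converges to $\|z^\top R+c_{1,0}\phi\|_{L^2(\mu)}^2$, uniformly for bounded
$z$. As $\gamma_0$ is an interior point, minimizing over $z$ gives the claim.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:limit}.}
By Theorem \ref{thm:est}(ii), $\sqrt n(\hat h-h_0)$ converges weakly to $\G\circ h_0+r$. By
the Glivenko--Cantelli theorem for the $S_j$, the measures
$\mu_n=n^{-1}\sum_jw(Y_j)\delta_{Y_j}$ converge weakly in probability to $\mu$. By \ref{B3},
$\mu$ has support $\cyw$. Lemma \ref{lem:delta} and the extended continuous mapping theorem
(VW, Theorem 1.11.1) give the limit $T(r)$. Its second form is the Karhunen--Lo\`eve
expansion.

If all $\lambda_k$ were zero, then almost surely $\psi\circ h_0$ would agree $\mu$-almost
everywhere with an element of $\cR$, and hence with a continuous function. But it has a jump
at $Y$ on the event $\{X\in\cx,\ q(M)v(M)>0,\ w(Y)>0\}$, which has positive probability.
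\hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:minimax}.}
Part (i) follows from Theorem \ref{thm:est}(i) and
$|D_\infty(\hat h)-D_\infty(h)|\le\|\hat h-h\|\max C_1$. We prove (ii) in four steps.

\emph{Step 1: the alternative.} The functions $e^{ah_0}$, $a\in[1,2]$, are linearly
independent on $\cyw$. So we can fix $a\in[1,2]$ with $e^{ah_0}\notin\cR$. Let $X$ be uniform
on $\cx$ and put $U=e^{ah_0(Y)}$. For a positive function $z$, let $P_z$ be the model in
which $U$ given $X$ is exponential with rate $z(X)$. It has transformation $h_0$, regression
function $-a^{-1}\log z$, Gumbel errors and $m=1-e^{-z}$. Choose $z_0>0$ affine in $x_1$ and
constant in the other coordinates, with $J^*=-\log(1-J)$ in the interior of its range. For
large $L$ we have $P_{z_0}\in\cP_0$.

Let $\tau=c_0\rho_n$, where $c_0\le1$ will be small. Constants $C$ do not depend on $c_0$, and
$n$ is large depending on $c_0$. Put $\phi(u)=u-\tau u^2/2$ for $0\le u\le1/(2\tau)$, and
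continue $\phi$ linearly with slope $1/2$. Let $Q$ be the model in which $\phi(U)$ given $X$
is exponential with rate $z_0(X)$. It is of the form (\ref{modeleq}), with the transformation
obtained by normalizing $a^{-1}\log\phi(e^{ah_0})$. On $I$ this transformation is
$$h_0-\frac\tau{2a}\{e^{ah_0}-1-(e^a-1)h_0\}+O(\tau^2).$$
For large $L$ we have $Q\in\cP$. By Lemma \ref{lem:delta} and the choice of $a$, its distance
$D_2$ from the parametric class is at least $\tau/C$.

Let $H^2$ denote the squared Hellinger distance. We have $0\le1-\phi'(u)\le\tau u$ and
$0\le u-\phi(u)\le\min(\tau u^2/2,u/2)$. So the square roots of the conditional densities of
$U$ under $Q$ and $P_{z_0}$ differ by at most $C\tau(u+u^2)e^{-z_0u/4}$. Hence, for every $x$,
\begin{equation}\label{hell}
H^2\big(Q(\cdot\mid x),P_{z_0}(\cdot\mid x)\big)\le C\tau^2 .
\end{equation}
If $\beta\ge d/4$, the total variation distance between $Q^n$ and $P_{z_0}^n$ is therefore at
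most $Cc_0$, and (ii) follows. From now on let $\beta<d/4$ and put $\ell=n^{-2/(4\beta+d)}$.
Then $\tau=c_0\ell^{2\beta}$, $n\ell^d\to0$ and $n^2\ell^d\tau^2=c_0^2$.

\emph{Step 2: a prior on the null hypothesis.} Fix an even integer $k_0$ with
$n\rho_n^{k_0}\to0$. Let $V_k$, $k\in\mathbb Z^d$, be independent with the Gauss--Hermite
quadrature law on $k_0$ nodes. This law is symmetric, has finite support not containing zero,
and has the moments of $N(0,1)$ up to order $2k_0-1$. Let $\omega_1$ be a smooth function
that equals one on $[-1/4,1/4]$, vanishes outside $[-3/4,3/4]$, and satisfies
$\sum_{j\in\mathbb Z}\omega_1(\cdot-j)^2=1$. Put
$$V(x)=\sum_kV_k\prod_{i=1}^d\omega_1(x_i/\ell-k_i),\qquad z=z_0+\sqrt{\tau z_0}\,V .$$
By additivity of cumulants, each $V(x)$ also has the moments of $N(0,1)$ up to order
$2k_0-1$. The field $V$ is bounded and $\|z\|_{C^\beta}\le C$. So $P_z$ satisfies $H_0$ and
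all conditions defining $\cP$, except possibly \ref{B4}.

For \ref{B4} we need $|z^{-1}(A)|\ge|A|/C$ for $A\subset J^*$. If $\beta\ge1$, this follows
from (\ref{lip}) on the lines parallel to the first axis. Let $\beta<1$, so that
$\ell=o(\sqrt\tau)$. Consider the tubes $\ell(k+[0,1]\times[-1/4,1/4]^{d-1})$ with $k_1$ even
that lie in $\cx$. Call a tube good if $V_k$ and $V_{k+(1,0,\dots,0)}$ have opposite signs.
These events are independent and have probability $1/2$. On each axial segment of a good
tube, $z$ has slope at most $C\sqrt\tau/\ell$ and takes all values within $c'\sqrt\tau$ of
$z_0(\ell k)$, for a fixed $c'>0$.

Cut $J^*$ into intervals of length at most $c'\sqrt\tau/2$. For each of them, at least
$\sqrt\tau\ell^{-d}/C$ tubes have $z_0(\ell k)$ within $c'\sqrt\tau/2$ of its midpoint. This
number grows like a power of $n$. By Hoeffding's inequality, with probability tending to one
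a quarter of these tubes are good, simultaneously for all the intervals. If $A$ is a subset of
one interval, then by (\ref{lip}) each such good tube meets $z^{-1}(A)$ in measure at least
$|A|\ell^d/(C\sqrt\tau)$. Summing over tubes and intervals gives $|z^{-1}(A)|\ge|A|/C$. Thus,
for large $L$, $P_z\in\cP_0$ with prior probability tending to one.

\emph{Step 3: clusters of observations.} Let $\bar P$ be the prior mean of $P_z^n$. Condition
on the covariates, and join two of them if their distance in the maximum norm is at most
$2\ell$. Different connected components involve disjoint sets of the $V_k$. So the
conditional law of the $U_i$ factorizes over the components, under $\bar P$ as well as under
$Q^n$.

For a component consisting of one point $x$, put $\sigma^2=\tau z_0(x)$. The density of $U$
under $\bar P$ is $E[(z_0+\sigma V)e^{-(z_0+\sigma V)u}]$. If $V(x)$ were standard normal,
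this would equal
$$(z_0-\sigma^2u)e^{-z_0u+\sigma^2u^2/2}=z_0\phi'(u)e^{-z_0\phi(u)},\qquad u\le1/(2\tau),$$
which is exactly the density under $Q$. By Taylor expansion in $\sigma V$ and moment matching,
the two densities differ by at most $C\tau^{k_0}(1+u)^{2k_0}e^{-z_0u}$ for $u\le\log^2n$. Both
give mass $o(1/n)$ to $u>\log^2n$. So $H^2=o(1/n)$ for such a component, uniformly in $x$.

For a component with $j\ge2$ points $x_1,\dots,x_j$, put $t_i=z(x_i)/z_0(x_i)-1=O(\sqrt\tau)$.
Let $(t_i')$ be an independent copy of $(t_i)$. Integrating the exponential densities shows
that the chi-square divergence of $\bar P$ from $P_{z_0}^j$ on this component is
$$E\prod_{i=1}^j\Big(1+\frac{t_it_i'}{1+t_i+t_i'}\Big)-1 .$$
Each fraction is $O(\tau)$ and equals $t_it_i'-t_it_i'(t_i+t_i')+O(\tau^2)$. Its mean is
$O(\tau^2)$, because $t_i$ and $t_i'$ are independent and centred. Expanding the product
bounds the divergence by $C2^j\tau^2$. With (\ref{hell}), the laws under $\bar P$ and $Q^n$
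satisfy $H^2\le C2^j\tau^2$ on this component.

\emph{Step 4: summation.} Every component contains a spanning tree. By Cayley's formula, the
expected number of components of size $j$ is at most
$$\binom nj j^{j-2}(4\ell)^{d(j-1)}\le ne^j(4^dn\ell^d)^{j-1}.$$
Since $H^2$ is subadditive over products and $n\ell^d\to0$,
$$H^2(\bar P,Q^n)\le o(1)+C\tau^2n\sum_{j\ge2}(2e)^j(4^dn\ell^d)^{j-1}
\le o(1)+Cn^2\ell^d\tau^2=o(1)+Cc_0^2 .$$
Total variation is bounded by $H$. Together with Step 2, this shows that every test satisfies
$Q(\text{reject})\le\sup_{\cP_0}P(\text{reject})+Cc_0+o(1)$, where the $o(1)$ does not depend
on the test. Choosing $c_0$ small completes the proof. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:boot}.}
By Lemma \ref{lem:pilot} and (b), $\|\hat\eta_i-\eta_i\circ h\|\to0$ in probability, uniformly
over the $i$ with $X_i\in\bigcup_jA_j$. For these $i$, integration by parts bounds
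$\int_0^y\eta_i\circ h\,d(\tilde h-h)$ by $C\|\tilde h-h\|$. Also $\hat a_j-a_j=o(b_2)$
uniformly in $j$. The convergence of the weights, shown in the proof of Theorem
\ref{thm:est}, now gives
$$\frac1{n'}\sum_{i\in\cD_3}\|\hat\psi_i-\psi_i\circ h\|^2=o_P(1).$$
With probability tending to one, all these functions are bounded in $\|\cdot\|_\BV$. By Lemma
\ref{lem:max}, applied conditionally on the data, $\G^*$ differs from
$(n')^{-1/2}\sum_i\zeta_i\psi_i\circ h$ by a term that tends to zero in probability. The
class $\{\psi(t):t\in K\}$ is Donsker, so the conditional multiplier central limit theorem
(VW, Theorem 2.9.6) applies. Under $H_{1,n}$, $\G^*$ thus converges weakly to $\G\circ h_0$,
conditionally in probability.

By Lemma \ref{lem:delta}, $\hat c_1\to c_{1,0}$ and $\|\hat R-R\|\to0$ in probability, and
$\mu_n\to\mu$ as before. Hence the conditional law of $T^*$ converges to that of $T(0)$. Since
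some $\lambda_k$ is positive, $T(r)$ has a continuous distribution function, and that of
$T(0)$ is strictly increasing on $(0,\infty)$. So the bootstrap quantile converges in
probability to $t_{1-\alpha}$, and Theorem \ref{thm:limit} gives the first two claims.

Under a fixed model in $\cP$, the argument above gives $\|\G^*\|=O_P(1)$. As
$T^*\le C\|\G^*\|^2$, the bootstrap quantile is $O_P(1)$. On the other hand, Theorem
\ref{thm:est}(i) and the uniform law of large numbers give $T_n/n\to D_2(h)^2>0$ in
probability. \hfill$\Box$

\end{document}
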